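\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Line}{[\mathrm{line}]}
\newcommand{\Point}{[\mathrm{point}]}

\title{Quantum Cohomology of a Fano Quiver Moduli Space\\ from its Family of Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
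Let $Y$ be the Fano 6-fold of stable representations of the 3-Kronecker quiver with dimension vector $(2,3)$. We give a short proof of Meng's presentation of the small quantum cohomology ring of $Y$, and of its generic semisimplicity. The only curve count needed is that one line passes through two points of a plane, and every calculation is done by hand. We also recover the Quantum Chevalley formula.
\end{abstract}

\section{Introduction}

Mirror symmetry suggests that the quantum cohomology of a Fano variety splits into simple pieces exactly when its derived category does:

\begin{conjecture}[Dubrovin, \cite{Dub}]
The big quantum cohomology of a smooth Fano variety $X$ is generically semisimple precisely when $\mathrm{D}^b(X)$ has a full exceptional collection.
\end{conjecture}

Meng \cite{Meng} verified this for the moduli space $Y$ of stable representations of the 3-Kronecker quiver with dimension vector $(2,3)$, also known as the space of determinantal nets of conics. Let $\cU_1,\cU_2$ be its universal bundles, of ranks 2 and 3, and put $c_i=c_i(\cU_2^*)$ and $d_2=c_2(\cU_1^*)$. Our aim is a simpler proof of the main theorem of \cite{Meng}, which we state with denominators cleared.

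\begin{thm}[Meng]\label{main}
The small quantum cohomology ring of $Y$ is $\CC[c_1,c_2,d_2,q]/(\rho_1,\dots,\rho_5)$, where
\begin{align*}
\rho_1&=c_1^4+3c_2^2-9c_2d_2-3d_2^2-11qc_1,\\
\rho_2&=c_1^2c_2-c_2d_2-3d_2^2-3qc_1,\\
\rho_3&=c_1^2d_2-3d_2^2-2qc_1,\\
\rho_4&=9c_1c_2^2-14c_1c_2d_2+q(6c_1^2+13c_2-33d_2),\\
\rho_5&=2c_1c_2d_2-3c_1d_2^2+q(2c_2-3d_2).
\end{align*}
This ring is reduced, and its specialization at any nonzero value of $q$ is isomorphic to $\CC^{13}$.
\end{thm}

The proof in \cite{Meng} starts from the full Chow ring and computes Gromov--Witten invariants in twelve lemmas. It uses the classification of $PGL_3$-orbits, Graber's transversality lemma, the model of $Y$ as the variety of abelian planes in $\mathfrak{sl}_3$, and an outer involution. We replace all of this by two observations.

First, the planes in $Y$ form a $\PP^2$-bundle $Z$ over $\PP^2\times\PP^2$, which maps onto $Y$ with degree 3. On $Z$, each of $c_1,c_2,d_2$ is \emph{linear} in the relative hyperplane class. This gives a one-term formula for the degree 1 part of quantum multiplication by any of the three generators (Lemma \ref{key}), and hence the relations of degree 4.

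Second, the relations of degree 5 need no geometry. For suitable classes $x,y,z$, the relations of degree 4 have the form
\[
c_1M_x=3yz,\qquad c_1M_y=3xz,\qquad c_1M_z=3xy.
\]
Thus $xM_x$, $yM_y$ and $zM_z$ have the same product with $c_1$, and Hard Lefschetz forces them to be equal. This completes the presentation. In this form, semisimplicity comes down to solving two quadratic equations.

Several ingredients are due to others. Tj{\o}tta \cite{Tjo} described the variety of lines of $Y$ as a projective bundle over $\PP^2\times\PP^2$, and computed two-point invariants of lines and the quantum $D$-module. So quantum multiplication by $c_1$, which does not generate the ring, was already studied in his thesis. The planes, three of which pass through a general point, appear in Iliev--Manivel \cite{IM}. They also underlie the counts in \cite{Meng}, where our $x,y$ occur as classes of cells. We reprove the facts about lines and planes that we use. Lemma \ref{key} is an instance of the quantum-to-classical principle of Buch--Kresch--Tamvakis \cite{BKT}, and the passage from relations to a presentation follows Siebert--Tian \cite{ST}. In another direction, Zhang--Zhou \cite{ZZ} present the quasimap quantum cohomology of GIT quotients by abelianizing $I$-functions. We need neither that theory nor its comparison with Gromov--Witten theory.

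As in \cite{Meng}, Theorem \ref{main} and the exceptional collection of Makarova--Meng \cite{MM} together give:

\begin{Corollary}\label{dubrovin}
The big quantum cohomology of $Y$ is generically semisimple, and $Y$ satisfies Dubrovin's Conjecture.
\end{Corollary}

\section{Geometry of the Moduli Space $Y$}

Fix a complex vector space $W$ of dimension 3. For a $2\times3$ matrix $R=(r_{ij})$ with entries in $W$, let $\Delta_1,\Delta_2,\Delta_3\in S^2W$ be its signed maximal minors, so that $\sum_j\Delta_jr_{ij}=0$ in $S^3W$ for $i=1,2$. Put
\[
H_R=\langle\Delta_1,\Delta_2,\Delta_3\rangle\subset S^2W,\qquad
\Syz_R=\Big\langle \sum\nolimits_j\Delta_j\otimes r_{ij}\ \Big|\ i=1,2\Big\rangle\subset H_R\otimes W.
\]
The matrix $R$ is stable when $\dim H_R=3$, and $Y$ is the quotient of the set of stable matrices by $GL_2\times GL_3$. The proof of Theorem \ref{main} assumes only the following classical facts about $Y$.

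\begin{Proposition}\label{known}
\begin{enumerate}
\item[(i)] $Y$ is a smooth irreducible projective 6-fold, and $[R]\mapsto H_R$ embeds it in $\Gr(3,S^2W)$.
\item[(ii)] The universal bundles are the subbundles $\cU_2\subset S^2W\otimes\cO_Y$ and $\cU_1\subset\cU_2\otimes W$ with fibers $H_R$ and $\Syz_R$. The class $c_1=c_1(\cU_2^*)=c_1(\cU_1^*)$ generates $H^2(Y,\mathbb{Z})$, and $Y$ is Fano of index 3.
\item[(iii)] The vector space $H^*(Y,\CC)$ has dimension 13.
\end{enumerate}
\end{Proposition}

For (i) and (ii) see \cite{EPS,ES,FRS}; the statements are collected in this notation in \cite[\S3.1]{MM}. For (iii) see \cite{IM} or the last example of \cite{Fra}.

Cohomology is taken with complex coefficients. We write $A^k=H^{2k}(Y)$ and say that its elements have degree $k$. We will work with the classes
\begin{equation}\label{variables}
h=c_1,\qquad x=2d_2-c_2,\qquad y=c_2-d_2,\qquad z=x+y=d_2 .
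\end{equation}

\section{Lines and Planes}

\begin{construction}
Let $B=\Gr(2,W)\times\PP(W)$, with tautological subbundles $K$ and $L$ of ranks 2 and 1. We use the same letters for their fibers. Multiplication gives subbundles $LK\subset WK\subset S^2W\otimes\cO_B$ of ranks 2 and 5. Put $E=WK/LK$ and consider the $\PP^2$-bundle
\[
\pi:Z=\PP(E)=\{(K,L,H)\mid LK\subset H\subset WK,\ \dim H=3\}\longrightarrow B .
\]
If $K=\langle k_1,k_2\rangle$ and $L=\langle l\rangle$, every such $H$ has the form $\langle lk_2,\,-lk_1,\,k_1m_2-k_2m_1\rangle$ with $m_i\in W$. This is $H_R$ for
\begin{equation}\label{matrix}
R=\begin{pmatrix}k_1&k_2&0\\ m_1&m_2&l\end{pmatrix}.
\end{equation}
Hence $(K,L,H)\mapsto H$ is a morphism $\varphi:Z\to Y$. It embeds each fiber of $\pi$ as a plane.
\end{construction}

\begin{Proposition}\label{lines}
Every line in $Y$ lies in the image of exactly one fiber of $\pi$. The group $GL(W)$ has an open orbit in $Y$, and $\varphi$ is surjective of degree 3.
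\end{Proposition}

\begin{proof}
On a line $\ell\subset Y$, both $\cU_1$ and $\cU_2$ are subbundles of degree $-1$ of trivial bundles. They therefore split as $\cO\oplus\cO(-1)$ and $\cO^2\oplus\cO(-1)$. Let $\langle Q_1,Q_2\rangle=H^0(\cU_2|_\ell)$ be the pencil common to all nets of $\ell$. A nonzero section of $\cU_1|_\ell$ is a tensor
\[
\sigma=Q_1\otimes k_1+Q_2\otimes k_2\qquad\text{with}\quad Q_1k_1+Q_2k_2=0.
\]
Since $Q_1,Q_2$ are independent, so are $k_1,k_2$. Unique factorization then gives $\langle Q_1,Q_2\rangle=LK$, with $K=\langle k_1,k_2\rangle$ and $L\in\PP(W)$.

For $[R]\in\ell$ we have $\sigma\in\Syz_R$, so after a row operation $\sigma=\sum_j\Delta_j\otimes r_{1j}$. As the $\Delta_j$ are independent, all $r_{1j}$ lie in $K$. Thus $LK\subset H_R\subset WK$, and $\ell$ lies in the plane of $(K,L)$. This pair is unique, because $LK$ must be the common pencil and $L$ is spanned by its common factor.

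The nets $H=\langle w_1w_2,w_2w_3,w_3w_1\rangle$, for bases $(w_i)$ of $W$, correspond bijectively to triples of noncollinear points of $\PP(W^*)$. They form an orbit of dimension 6, which is therefore open. The condition $H\subset WK$ says that $K$ cuts out one of the three base points of $H$. If, say, $K=\langle w_1,w_2\rangle$, then $LK\subset H$ holds exactly for $L=\langle w_3\rangle$. So $H$ has three preimages.
\end{proof}

\section{Classical Cohomology Ring}

Put $a=c_1(W/K)$, $b=c_1(L^*)$, $u=a+b$ and $v=ab$. Then $H^*(B)=\CC[a,b]/(a^3,b^3)$, the point class is $v^2$, and
\[
u^3=3uv,\qquad auv=buv=v^2,\qquad u^2v=2v^2,\qquad u^4=6v^2 .
\]
Since $\varphi_*\varphi^*=3$, the map $\varphi^*$ is injective. We regard both $H^*(Y)$ and $H^*(B)$ as subrings of $H^*(Z)$. The class $\eta=h-u$ restricts to the hyperplane class on the fibers of $\pi$. Thus every $\alpha\in H^*(Z)$ can be written uniquely as
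\[
\alpha=\alpha_{(0)}+\alpha_{(1)}\eta+\alpha_{(2)}\eta^2,\qquad \alpha_{(i)}\in H^*(B),
\]
and $\int_Z\alpha=\int_B\alpha_{(2)}$.

\begin{Lemma}\label{pullback}
In $H^*(Z)$ we have
\[
x=a\eta+b^2-a^2,\qquad y=b\eta+a^2-b^2,\qquad z=u\eta,\qquad P:=\eta^3-u\eta^2+(2u^2-3v)\eta=0 .
\]
\end{Lemma}

\begin{proof}
The first row of \eqref{matrix} gives the syzygy $lk_2\otimes k_1-lk_1\otimes k_2$. So $\varphi^*\cU_1$ has the line subbundle $L\otimes\wedge^2K$, whose first Chern class is $-u$. Hence $d_2=u(h-u)=u\eta$.

The subbundle $LK\cong L\otimes K$ of $\varphi^*\cU_2$ has total Chern class $1-(a+2b)+(a^2+ab+b^2)$. The quotient line bundle $N$ thus has $c_1(N)=a+2b-h=b-\eta$, and
\[
c_2=a^2+ab+b^2+(a+2b)(\eta-b)=(a+2b)\eta+a^2-b^2 .
\]
This proves the formulas for $x,y,z$.

Next, $N\otimes L$ is a line subbundle of $\pi^*(E\otimes L)$ with first Chern class $-\eta$, so $\sum_ic_i(E\otimes L)\eta^{3-i}=0$. We have $WK=(W\otimes K)/\wedge^2K$ and $(W/L)\otimes L\cong(W/L)^*$. In $K$-theory this gives
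\[
[E\otimes L]=[(W/L)^*\otimes K]-[L\otimes\wedge^2K]=(3-[L^*])(3-[W/K])-[L\otimes\wedge^2K].
\]
Therefore
\begin{align*}
c(E\otimes L)&=\frac{1+u}{1-u}\cdot\frac1{(1+a)^3(1+b)^3}\\
&=(1+2u+2u^2+2u^3+\cdots)\big(1-3u+(6u^2-3v)-18uv+\cdots\big).
\end{align*}
The terms of degrees $1,2,3$ are $-u$, $2u^2-3v$ and $8u^3-24uv=0$.
\end{proof}

\begin{Lemma}\label{push}
We have $\int_Yh^2xy=1$ and $\varphi_*a=\varphi_*b=h$.
\end{Lemma}

\begin{proof}
Lemma \ref{pullback} gives in turn
\begin{equation}\label{xy}
xy=v(\eta^2-u\eta+2v),\qquad \eta\, xy=v(5v-2u^2)\eta=v^2\eta,\qquad hxy=uv\eta^2-v^2\eta .
\end{equation}
So each of $a,b,\eta$ has intersection number 1 with $hxy$ on $Z$. Their sum is $h$ and $\deg\varphi=3$, hence $\int_Yh^2xy=1$. Now $\varphi_*a$ and $\varphi_*b$ are multiples of $h$, and they have intersection number 1 with $hxy$ by the projection formula.
\end{proof}

\begin{Proposition}\label{classical}
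The classes
\begin{equation}\label{basis}
h^i\quad(0\le i\le6),\qquad h^jx,\ h^jy\quad(0\le j\le2)
\end{equation}
form a basis of $H^*(Y)$, and
\begin{equation}\label{quartics}
h^2(2y-x)=3yz,\qquad h^2(2x-y)=3xz,\qquad h^2(h^2-3z)=3xy .
\end{equation}
\end{Proposition}

\begin{proof}
The classes $h^2,x,y$ are independent by Lemma \ref{pullback}. By Hard Lefschetz they stay independent after multiplication by $h$ or $h^2$. Since $h^6\neq0$, the 13 classes \eqref{basis} are independent, so they form a basis by Proposition \ref{known}(iii).

For the relations, we compute on $Z$:
\begin{align*}
(h^2-z)x-z^2&=(\eta^2+u\eta+u^2)(a\eta+b^2-a^2)-u^2\eta^2\\
&=a\eta^3-au\eta^2+(a^2b+2ab^2)\eta=aP=0,\\
h^2(h^2-3z)-3xy&=(\eta+u)(\eta^3+u^3)-3v(\eta^2-u\eta+2v)\\
&=\eta^4+u\eta^3-3v\eta^2+6uv\eta=(\eta+2u)P=0 .
\end{align*}
The second calculation is the last relation of \eqref{quartics}. The first one, and the same with $a$ and $b$ exchanged, give
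\begin{equation}\label{hhx}
h^2x=z(2x+y),\qquad h^2y=z(x+2y),
\end{equation}
from which the other two follow.
\end{proof}

\section{Quantum Cohomology Ring}

The small quantum cohomology ring is $QH^*(Y)=H^*(Y)\otimes\CC[q]$, with the associative product determined by
\[
\int_Y(\alpha*\beta)\,\gamma=\sum_{d\ge0}I_d(\alpha,\beta,\gamma)\,q^d .
\]
Here $I_d$ is the 3-pointed Gromov--Witten invariant of genus 0 and degree $d$. The ring is graded, with $\deg q=3$.

\subsection{Invariants of Degree One}

By Lemma \ref{pullback}, the following formula applies to $\alpha=h,x,y$, for which $\alpha_{(1)}=1,a,b$ respectively.

\begin{Lemma}\label{key}
Let $\alpha,\beta\in H^*(Y)$ with $\alpha_{(2)}=0$. Then
\[
\alpha*\beta\equiv\alpha\beta+q\,\varphi_*\big(\alpha_{(1)}\beta_{(2)}\big)\pmod{q^2}.
\]
\end{Lemma}

\begin{proof}
Let $\mathcal M\to B$ be the space of 3-pointed stable maps of genus 0 and degree 1 to the fibers of $\pi$. It is a locally trivial fibration with fiber $\overline{\mathcal M}_{0,3}(\PP^2,1)$, which is smooth and irreducible of dimension 5. By Proposition \ref{lines}, composition with $\varphi$ is a bijective morphism $\mathcal M\to\overline{\mathcal M}_{0,3}(Y,1)$. So the target is irreducible of dimension 9, which is its expected dimension.

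If a line $\ell$ meets the open orbit, then $T_Y|_\ell$ is generically generated by the vector fields coming from $GL(W)$, so $H^1(T_Y|_\ell)=0$. Such lines exist because $\varphi$ is surjective. Thus $\overline{\mathcal M}_{0,3}(Y,1)$ is unobstructed on a dense open set. There it is smooth and its virtual class is its fundamental class \cite[Proposition 5.5]{BF}. It follows that the virtual class is the pushforward of $[\mathcal M]$, and
\[
I_1(\alpha,\beta,\gamma)=\sum_{i\le1,\ j,k\le2}\ \int_{\mathcal M}\alpha_{(i)}\beta_{(j)}\gamma_{(k)}\cdot\ev_1^*\eta^i\,\ev_2^*\eta^j\,\ev_3^*\eta^k .
\]
Integrate along the 5-dimensional fibers of $\mathcal M\to B$. The terms with $i+j+k<5$ vanish, which leaves only $(i,j,k)=(1,2,2)$. Its fiber integral counts the lines of $\PP^2$ meeting a general line and two general points, so it equals 1. Hence
\[
I_1(\alpha,\beta,\gamma)=\int_B\alpha_{(1)}\beta_{(2)}\gamma_{(2)}=\int_Z\alpha_{(1)}\beta_{(2)}\gamma=\int_Y\varphi_*\big(\alpha_{(1)}\beta_{(2)}\big)\gamma .\qedhere
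\]
\end{proof}

\subsection{Generators and Relations}

In the polynomial ring $\CC[h,x,y,q]$, with $z=x+y$, define
\begin{align*}
M_x&=h(2y-x)-q,& M_y&=h(2x-y)-q,& M_z&=h(h^2-3z)-5q,\\
R_x&=hM_x-3yz,& R_y&=hM_y-3xz,& R_z&=hM_z-3xy,
\end{align*}
and
\begin{align*}
S&=xM_x-yM_y=(y-x)(hz+q),\\
T&=xM_x+yM_y-2zM_z=6hxy+5hz^2-2h^3z+9qz .
\end{align*}
These polynomials satisfy
\begin{gather}
hS=xR_x-yR_y,\qquad hT=xR_x+yR_y-2zR_z,\label{syzygies}\\
R_x-R_y=3(h^2-z)(y-x),\qquad R_x+R_y=h^2z-3z^2-2qh.\label{sumdiff}
\end{gather}

\begin{thm}\label{presentation}
$QH^*(Y)\cong\CC[h,x,y,q]/(R_x,R_y,R_z,S,T)$.
\end{thm}

\begin{proof}
Let $\Phi:\CC[h,x,y,q]\to QH^*(Y)$ evaluate polynomials using the quantum product.

\emph{Relations of degree 4.} By Lemma \ref{pullback}, the coefficient of $\eta^2$ is zero in $h,x,y$, and it equals $1,a,b,4u$ in $h^2,hx,hy,h^3$ respectively. There are no $q^2$ terms in degree less than 6. So by Lemmas \ref{key} and \ref{push}, quantum products of two of the classes $h,x,y$ are cup products, and
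\[
h*h^2=h^3+3q,\quad h*(hx)=h^2x+qh,\quad h*(hy)=h^2y+qh,\quad h*h^3=h^4+8qh .
\]
Thus $\Phi$ sends $x^2,xy,y^2$ to the corresponding cup products, and it adds $qh$, $qh$ and $11qh$ to $h^2x$, $h^2y$ and $h^4$. With \eqref{quartics} we get
\[
\Phi(R_x)=\Phi(R_y)=(2-1-1)qh=0,\qquad\Phi(R_z)=(11-6-5)qh=0 .
\]

\emph{Relations of degree 5.} By \eqref{syzygies}, quantum multiplication by $h$ kills $\Phi(S)$ and $\Phi(T)$. Both lie in $A^5\oplus qA^2$. Cup product with $h$ is injective on $A^5$ and on $A^2$, as the basis \eqref{basis} shows. Looking at the lowest power of $q$, we conclude that $\Phi(S)=\Phi(T)=0$.

\emph{No further relations.} By the graded Nakayama lemma, $\Phi$ sends the 13 monomials \eqref{basis} to a $\CC[q]$-basis of $QH^*(Y)$. It remains to show that they span the quotient ring over $\CC[q]$, and by the same lemma we may set $q=0$. The relations $R_x,R_y,R_z$ express $x^2,xy,y^2$ in terms of $h^4,h^2x,h^2y$. So $1,x,y$ span the quotient over $\CC[h]$. Using \eqref{sumdiff} and $R_z$, the relations $S$ and $T$ become
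\[
h^3(y-x)=0,\qquad 19h^3z=6h^5 .
\]
Hence $h^3x$ and $h^3y$ are multiples of $h^5$. Finally
$0=h^3(h^2z-3z^2)=\frac6{19}\big(1-\frac{18}{19}\big)h^7$, so $h^7=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Substituting $c_1=h$, $c_2=x+2y$ and $d_2=z$ gives
\[
\rho_3=R_x+R_y,\quad 3\rho_2=5R_x+4R_y,\quad \rho_1=R_z+3\rho_3,\quad \rho_5=S,\quad 2\rho_4=13S-3T-6h\rho_3 .
\]
For the last identity, both sides expand to $h(16y^2-12xy-10x^2)+q(12h^2-40x-14y)$. So the $\rho_i$ generate the ideal of Theorem \ref{presentation}, and the presentation follows.

We now solve the relations with $h=1$. By \eqref{syzygies} and \eqref{sumdiff} they reduce to
\[
(1-z)(y-x)=0,\qquad 2q=z-3z^2,\qquad 3xy=1-3z-5q .
\]
\begin{itemize}
\item If $z=1$, then $q=-1$ and $xy=1$. So $x,y$ are the two distinct roots of $t^2-t+1$, in either order.
\item If $x=y=t$, then $q=t(1-6t)$ and $27t^2-11t+1=0$. This equation has two distinct roots, and neither is $0$ or $1/6$.
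\end{itemize}
We obtain four distinct solutions $(h,x,y,q)=(1,x_0,y_0,q_0)$, all with $q_0\ne0$.

Fix $\lambda\ne0$. By homogeneity, each of the four gives three solutions $(s,s^2x_0,s^2y_0,\lambda)$, where $s^3q_0=\lambda$. Together with $(0,0,0,\lambda)$, these are 13 distinct points in the spectrum of the 13-dimensional algebra $QH^*(Y)|_{q=\lambda}$. This algebra is therefore $\CC^{13}$. A nilpotent element of $QH^*(Y)$ is a polynomial in $q$ with coefficients in $H^*(Y)$ that vanishes at every $\lambda\neq0$, so it is zero.
\end{proof}

\subsection{Quantum Chevalley Formula}

Lemma \ref{key} also gives the whole operator of multiplication by $h$, although Theorem \ref{main} did not require it. Using cup products, define bases of $A^2$, $A^3$ and $A^4$ by
\begin{align*}
e_1&=x,& e_2&=h^2-2z,& e_3&=y,\\
f_1&=hx-f_2,& f_2&=\tfrac13(4hz-h^3),& f_3&=hy-f_2,\\
h_1&=x^2,& h_2&=xy,& h_3&=y^2 .
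\end{align*}
The notation is that of \cite{Meng}, where these are identified with classes of closures of Bia{\l}ynicki-Birula cells. We do not use that identification.

\begin{Corollary}[Quantum Chevalley formula]
We have $h*h=2e_1+e_2+2e_3$ and
\begin{align*}
h*e_1&=f_1+f_2,& h*e_2&=2f_1+f_2+2f_3+3q,& h*e_3&=f_2+f_3,\\
h*f_1&=h_1+2h_2+qh,& h*f_2&=h_1+h_2+h_3,& h*f_3&=2h_2+h_3+qh,\\
h*h_1&=2\Line+qe_3,& h*h_2&=\Line+qe_2,& h*h_3&=2\Line+qe_1,
\end{align*}
\[
h*\Line=\Point+q(f_1+f_3)+2q^2,\qquad h*\Point=3qh_2+2q^2h .
\]
\end{Corollary}

\begin{proof}
Lemma \ref{pullback} and \eqref{xy} give $x^2y=xy^2=0$. Multiplying \eqref{hhx} by $x$ and by $y$, we find
\[
x^3=y^3=h^2xy=\Point,\qquad h^2x^2=h^2y^2=2\Point .
\]
So $\Line=hxy$, and the bases $(e_i)$ and $(h_i)$ are dual. These facts, with \eqref{quartics} and \eqref{hhx}, give the terms without $q$.

The coefficient of $q$ in $h*\beta$ is $\varphi_*\beta_{(2)}$, which takes the following values:
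\[
\begin{array}{c|ccc|ccc|ccc|c|c}
\beta&e_1&e_2&e_3&f_1&f_2&f_3&h_1&h_2&h_3&\Line&\Point\\ \hline
\beta_{(2)}&0&1&0&a&0&b&a^2&ab&b^2&uv&3v^2\\
\varphi_*\beta_{(2)}&0&3&0&h&0&h&e_3&e_2&e_1&f_1+f_3&3h_2
\end{array}
\]
The last five entries follow from $\int_Y\gamma\,\varphi_*\beta_{(2)}=\int_B\gamma_{(2)}\beta_{(2)}$, taking $\gamma=h_i$, $he_i$ or $e_i$. For instance, $\varphi_*(uv)$ pairs with $he_1,he_2,he_3$ to give $1,4,1$. So does $f_1+f_3$, since $h(f_1+f_3)=h_1+4h_2+h_3$.

For degree reasons $q^2$ occurs only in the last two products, with the same coefficient $n=I_2(h,\Line,\Point)$. As in \cite{Meng}, associativity determines $n$. Let $\chi:QH^*(Y)\to\CC$ be the homomorphism given by one of the solutions found above with $h=z=xy=1$ and $q=-1$. Then $\chi(h_2)=\chi(e_1+e_3)=1$ and $\chi(e_2)=-1$. The formulas for $h*e_i$ give $\chi(f_1+f_3)=1$, and the formula for $h*h_2$ gives $\chi(\Line)=0$. Applying $\chi$ to the last two products yields $0=\chi(\Point)-1+n$ and $\chi(\Point)=n-3$. Hence $n=2$.
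\end{proof}

\section{Derived Category and Quantum Cohomology}

The categorical side of the conjecture is a separate result, which we quote, as \cite{Meng} does.

\begin{thm}[Makarova--Meng, {\cite[Theorem 1.1]{MM}}]\label{collection}
The category $\mathrm{D}^b(Y)$ has a full exceptional collection of 13 vector bundles.
\end{thm}

\begin{proof}[Proof of Corollary \ref{dubrovin}]
A finite-dimensional commutative algebra in characteristic zero is semisimple exactly when the discriminant of its trace form is nonzero. The discriminant of the big quantum product is a power series in the deformation parameters. It specializes to the discriminant of the small quantum product, which is nonzero by Theorem \ref{main}. So the big quantum cohomology of $Y$ is generically semisimple. By Theorem \ref{collection}, both sides of Dubrovin's Conjecture hold for $Y$.
\end{proof}

\end{document}
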